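\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\om}{\omega}
\newcommand{\Sg}[1]{{\bf\Sigma}^{0}_{#1}}
\newcommand{\Pg}[1]{{\bf\Pi}^{0}_{#1}}
\newcommand{\Ga}{{\bf\Gamma}}
\newcommand{\step}{\par\medskip\noindent$\bullet$\ }
\newcommand{\pg}{\par\medskip\noindent}

\title{A short proof that there are complete $\omega$-powers in every Borel class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The $\om$-power $A^\om$ of a language $A$ consists of the infinite words that
can be cut into words of $A$. Finkel and Lecomte showed in 2007 that each of the
classes $\Sg{\xi}$ and $\Pg{\xi}$, for $1\leq\xi<\om_1$, has a complete set of
the form $A^\om$, with $A$ a binary language. Their proof rests on a theorem of
Kuratowski, and needs a second construction for $\Sg{2}$. We give a short proof
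that uses only the basic properties of the Borel classes. A single construction,
carried out directly on two letters, covers both classes at every level
$\xi\geq 2$ and gives an explicit formula for $A^\om$.
\end{abstract}

\section{Introduction}

Concatenating infinitely many words from a finitary language $A$ produces an
$\om$-language $A^\om$, the $\om$-power of $A$. Regular and context-free
$\om$-languages are built from such sets \cite{Sta97}. An $\om$-power is always
analytic, and Niwinski \cite{Niw90}, Simonnet \cite{Sim92} and Staiger
\cite{Sta97} asked how complicated it can be.

\pg Finkel found $\om$-powers that are $\Pg{n}$-complete, for each finite
$n\geq 1$ \cite{Fin01}, one that is not Borel \cite{Fin03}, and one of infinite
Borel rank \cite{Fin04}. Finkel and Lecomte then obtained complete $\om$-powers
for all the classes $\Sg{\xi}$ and $\Pg{\xi}$ \cite{FL07,FL09}. At the finite
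levels one-counter languages suffice \cite{FL21}, but we know of no other proof
for all levels. See \cite{FL20,DFL26} for accounts of the subject.

\pg The proof in \cite{FL07} starts from Kuratowski's representation of a Borel
set as the image of a closed set under a continuous bijection whose inverse has
controlled complexity. The bijection is turned into a B\"uchi transition system,
following Arnold \cite{Arn83}, and the system is coded by a language $\pi$ on
four letters. A second language $\mu$ absorbs the infinite words with infinitely
many coding errors, and those with finitely many errors are classified by their
last error. This works for $\xi\geq 3$. The class $\Sg{2}$ is treated by an
erasing operation, and a result of \cite{Lec05} reduces the alphabet to two
letters.

\pg We keep the plan of Finkel and Lecomte: our language is again a union
$\mu\cup\pi$, and $\pi$ simulates a transition system on countably many compact
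sets, the current state being given by the place where the word is cut. Three
changes remove most of the work.
\begin{itemize}
\item The transition system is read off the way the Borel set is built from
clopen sets. A state stands for a finite list of sets to which the input is
claimed to belong. This is the Hintikka set argument of infinitary logic (see
\cite{Kei71}), and it replaces Kuratowski's theorem.
\item An input is coded by the list of its prefixes, and cutting just before the
prefix of length $k$ means being in state $k$. So the states need no coding of
their own.
\item The language $\mu$ consists of all the words that cannot begin a code.
With blocks of the form $10^n1$, one error is then enough to put an infinite word
in $\mu^\om$, and there is nothing to classify. This device is due to Vishnikin
\cite[Section 3]{Vis26}, who uses it to merge a given sequence of $\om$-powers
into one of infinite difference rank. We include its short proof.
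\end{itemize}

\noindent Section 2 fixes the notation and lists the standard facts that we use.
Section 3 contains the proof, and Section 4 some comments.

\section{Topology}

We write $2=\{0,1\}$, and $2^{<\om}$, $2^\om$ for the sets of finite and of
infinite binary words. The length of $s\in 2^{<\om}$ is $|s|$, and
$\alpha\lceil k$ is the prefix of length $k$ of $\alpha\in 2^\om$. For
$A\subseteq 2^{<\om}$,
$$A^\om:=\{w_0w_1w_2\ldots\in 2^\om\mid w_j\in A\text{ for all }j\in\om\}.$$
The clopen sets $N_s:=\{\alpha\in 2^\om\mid s\text{ is a prefix of }\alpha\}$
form a basis of the compact space $2^\om$.

\pg Let $\Sg{0}=\Pg{0}$ be the class of clopen sets. For $1\leq\xi<\om_1$, a set
is in $\Sg{\xi}$ if it is a countable union of members of
$\bigcup_{\eta<\xi}\Pg{\eta}$, and in $\Pg{\xi}$ if its complement is in
$\Sg{\xi}$. These are the usual Borel classes. The {\bf rank} of a Borel set $X$
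is here the least $\eta\geq 0$ with $X\in\Sg{\eta}\cup\Pg{\eta}$. Thus a Borel
set that is not clopen is a countable union or a countable intersection of sets
of smaller rank.

\pg Let $\Ga$ be $\Sg{\xi}$ or $\Pg{\xi}$, with $\xi\geq 1$. A set
$B\subseteq 2^\om$ is {\bf $\Ga$-complete} if $B\in\Ga$ and, for every finite
alphabet $Y$, every subset of $Y^\om$ in $\Ga$ is the preimage of $B$ under a
continuous map. So a set in $\Ga$ that has a $\Ga$-complete continuous preimage
is $\Ga$-complete. We use the following textbook facts
\cite[Section 22]{Kec95}.
\begin{enumerate}
\item[(T1)] The class $\Ga$ contains all sets of rank less than $\xi$, and is
closed under finite intersections and continuous preimages. The class $\Sg{\xi}$
is closed under countable unions.
\item[(T2)] Some subset of $2^\om$ is $\Ga$-complete. Singletons are
$\Pg{1}$-complete, and so their complements are $\Sg{1}$-complete.
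\item[(T3)] If $\xi\geq 2$, $X\in\Sg{\xi}$, and $c:2^\om\to 2^\om$ is continuous
and one-to-one, then $c[X]\in\Sg{\xi}$. (Indeed, $c$ is a homeomorphism onto a
closed set, and $c[X]$ is the intersection of this closed set with a $\Sg{\xi}$
set.)
\end{enumerate}

\section{Main result}

\begin{theorem}[Finkel and Lecomte \cite{FL07}]\label{main}
Let $1\leq\xi<\om_1$.\smallskip

\noindent (a) Some language $A\subseteq 2^{<\om}$ has a $\Sg{\xi}$-complete
$\om$-power.\smallskip

\noindent (b) Some language $A\subseteq 2^{<\om}$ has a $\Pg{\xi}$-complete
$\om$-power.
\end{theorem}

\noindent Throughout this section $\Ga$ is $\Sg{\xi}$ or $\Pg{\xi}$. We first
describe the sets in $\Ga$ by transition systems of a very simple kind.

\pg A {\bf transition system} is a set $R$ of pairs
$(s,l)\in 2^{<\om}\times\om$ with $|s|<l$. A {\bf run} on $\alpha\in 2^\om$ from
the state $k\in\om$ is an infinite sequence $k=k_0<k_1<k_2<\ldots$ such that
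$(\alpha\lceil k_j,k_{j+1})\in R$ for all $j$. We put
$$E_k:=\{\alpha\in 2^\om\mid\text{there is a run on $\alpha$ from $k$}\}.$$

\begin{lemma}\label{system}
For each $B\subseteq 2^\om$ in $\Ga$, there is a transition system such that
$E_0=B$ and $E_k\in\Ga$ for all $k$.
\end{lemma}

\noindent{\bf Proof.} For each Borel set $X$ that is not clopen, fix one
expression $X=\bigcup_{i\in\om}X_i$ or $X=\bigcap_{i\in\om}X_i$ in which all the
$X_i$ have smaller rank than $X$. Call $X$ a \emph{union} or an
\emph{intersection} according to the chosen expression. Let $\mathcal F$ be the
closure of $\{B\}$ under the operations $X\mapsto X_i$. This family is countable.
It is contained in $\Ga$, since its members other than $B$ have rank less than
$\xi$.

List the finite subsets of $\mathcal F$ as $F_0,F_1,\ldots$, so that $F_0=\{B\}$
and each of them occurs infinitely often. For $|s|=k<l$, put $(s,l)$ in $R$ when
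$F_k\subseteq F_l$ and, for every $X\in F_k$:
\begin{enumerate}
\item[(i)] if $X$ is clopen, then $X$ meets $N_s$;
\item[(ii)] if $X$ is a union, then $X_i\in F_l$ for some $i$;
\item[(iii)] if $X$ is an intersection, then $X_0,\ldots,X_k\in F_l$.
\end{enumerate}
By (T1), it suffices to show that $E_k=\bigcap F_k$, where
$\bigcap\emptyset=2^\om$.

\step Let $\alpha\in\bigcap F_k$. Enlarge $F_k$ by adding one set $X_i$
containing $\alpha$ for each union $X\in F_k$, and the sets $X_0,\ldots,X_k$ for
each intersection $X\in F_k$. The result is $F_l$ for some $l>k$. Then
$(\alpha\lceil k,l)\in R$, with $\alpha$ itself witnessing (i), and
$\alpha\in\bigcap F_l$. Repeating this step gives a run on $\alpha$ from $k$.

\step Conversely, let $(k_j)$ be a run on $\alpha$ from $k$, and
$H:=\bigcup_jF_{k_j}$. We show that $\alpha\in X$ for all $X\in H$, by induction
on the rank of $X$. Note that $X\in F_{k_j}$ for all large $j$, and that
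$k_j\to\infty$. If $X$ is clopen, then it meets every neighbourhood of $\alpha$
by (i), so $\alpha\in X$. If $X$ is a union, then some $X_i$ is in $H$ by (ii).
If $X$ is an intersection, then every $X_i$ is in $H$ by (iii). In both cases the
induction hypothesis gives $\alpha\in X$. As $F_k\subseteq H$, we get
$\alpha\in\bigcap F_k$.\hfill$\square$

\bigskip\noindent{\bf Proof of Theorem \ref{main}.} Suppose first that
$\xi\geq 2$. Take a $\Ga$-complete set $B\subseteq 2^\om$, and let $R$ and the
sets $E_k$ be given by Lemma \ref{system}.

\step \emph{The codes.} For $s\in 2^{<\om}$, let $n(s)\geq 1$ be the integer with
binary expansion $1s$, and call $b(s):=10^{n(s)}1$ the \emph{block} of $s$. For
$k\in\om$, define a continuous map $c_k:2^\om\to 2^\om$ by
$$c_k(\alpha):=b(\alpha\lceil k)\ b(\alpha\lceil(k+1))\
b(\alpha\lceil(k+2))\ldots$$
If $s\neq t$, then $b(s)$ is not a prefix of $b(t)$. So the successive blocks can
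be read from $c_k(\alpha)$, and $c_k$ is one-to-one. We put
$$K:=\{10^\om\}\cup\bigcup_{k\in\om}c_k[2^\om].$$
Every element of $K$ begins with $10$. Moreover $c_k(\alpha)$ begins with $10^k$,
so that $K=\bigcap_m\big(N_{10^m}\cup\bigcup_{k<m}c_k[2^\om]\big)$. Hence $K$ is
closed.

\step \emph{The language.} We set $A:=\mu\cup\pi$, where
\begin{align*}
\mu&:=\{w\in 2^{<\om}\mid w\text{ is not a prefix of any element of }K\},\\
\pi&:=\{b(\alpha\lceil k)\ldots b(\alpha\lceil(l-1))\mid
\alpha\in 2^\om,\ k<l,\ (\alpha\lceil k,l)\in R\}.
\end{align*}
The empty word is not in $A$. The next three steps determine $A^\om$.

\step \emph{Every $\gamma\in 2^\om\setminus K$ is in $\mu^\om$.} As $K$ is
closed, we can write $\gamma=w\delta$ with $w\in\mu$. We can also arrange that
$\delta\notin K$. Indeed, if $\delta\in K$, move its first letter to the end of
$w$: the new $w$ is still in $\mu$, and the new $\delta$ begins with $0$. Now
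repeat the argument with $\delta$ in place of $\gamma$, and so on.

\step \emph{The word $10^\om$ is not in $A^\om$.} It has no prefix in $\mu$
because it is in $K$, and no prefix in $\pi$ because it contains a single $1$.

\step \emph{The word $c_k(\alpha)$ is in $A^\om$ if and only if $\alpha\in E_k$.}
This word is in $K$, so it has no prefix in $\mu$. Comparing blocks from left to
right, we see that its prefixes in $\pi$ are exactly the words
$b(\alpha\lceil k)\ldots b(\alpha\lceil(l-1))$ with $(\alpha\lceil k,l)\in R$.
Deleting such a prefix leaves $c_l(\alpha)$, to which the same remarks apply. So
cutting $c_k(\alpha)$ into words of $A$ amounts to choosing a run on $\alpha$
from $k$.

\step \emph{The complexity of $A^\om$.} We have proved that
\begin{align}
A^\om&=(2^\om\setminus K)\ \cup\ \bigcup_{k\in\om}c_k[E_k],\label{in}\\
2^\om\setminus A^\om&=\{10^\om\}\ \cup\
\bigcup_{k\in\om}c_k[2^\om\setminus E_k].\label{out}
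\end{align}
We apply (T1) and (T3), recalling that $\xi\geq 2$. If $\Ga=\Sg{\xi}$, then the
right-hand side of (\ref{in}) is a countable union of $\Sg{\xi}$ sets. If
$\Ga=\Pg{\xi}$, then the right-hand side of (\ref{out}) is such a union. In both
cases $A^\om\in\Ga$. Finally $c_0^{-1}(A^\om)=E_0=B$, so $A^\om$ is
$\Ga$-complete.

\step \emph{The case $\xi=1$.} We use the same two examples as \cite{FL07}. For
(b), take $A:=\{0\}$, so that $A^\om=\{0^\om\}$. For (a), let $A$ be the set of
finite words that are not prefixes of $10^\om$. Clearly $10^\om\notin A^\om$, and
the argument given above for $\mu^\om$, with $\{10^\om\}$ in place of $K$, shows
that all other infinite words are in $A^\om$. Both $\om$-powers are complete by
(T2).\hfill$\square$

\section{Concluding remarks and further work}

The class $\Sg{2}$ needs no separate treatment here because
$\mu^\om=2^\om\setminus K$ is open, while the corresponding set in \cite{FL07} is
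a $\Pg{2}$ set. The special construction of \cite{FL07} for $\Sg{2}$ does give
more than Theorem \ref{main} asks for, namely a one-counter language. We do not
recover that refinement, and we have not treated the effective version of the
theorem proved in \cite{FL09}.

\pg The maps $c_k$, the set $K$ and the language $\mu$ depend neither on $\xi$
nor on $B$, and formulas (\ref{in}) and (\ref{out}) hold for every transition
system. It would be interesting to know for which other Wadge classes Lemma
\ref{system} holds, and which Wadge degrees of $\om$-powers these formulas then
provide.

\end{document}
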